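\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\sca}{\textnormal{scal}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\dv}{\textnormal{div}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\we}{\wedge}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Smoothing glued and rough Riemannian metrics\\ with curvature operators at least $\kappa$}
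\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schlichting proved that a metric glued along a compact hypersurface from two metrics with curvature operators $\geq\kappa$ is a limit of smooth metrics with almost the same bound, provided that the sum $L$ of the second fundamental forms is positive semidefinite. We replace this sufficient condition by a characterization which makes no assumption on the singular set. A continuous metric of class $W^{1,p}$, $p>2$, admits such approximations if and only if its curvature operator is $\geq\kappa$ in the sense of distributions. A H\"older continuous metric admits them if and only if, in harmonic coordinates, it is of class $W^{1,2}$ and satisfies the distributional bound. In particular, any number of pieces meeting along corners can be glued if and only if $L\geq0$. On closed manifolds there is no loss in the bound. We also obtain the exact gluing condition, with corners, for all Ricci flow invariant cones and for sectional, Ricci and flag curvature.
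\end{abstract}

\section{Introduction and statement of results}

Suppose that two Riemannian manifolds with a common lower curvature bound are glued along an isometry of their boundaries, and let $L$ be the sum of the two second fundamental forms. Perelman \cite{P} smoothed such metrics in the case of positive Ricci curvature and $L>0$. The condition $L\geq 0$ is necessary and sufficient for a lower sectional curvature bound in the sense of Alexandrov (Kosovski\u{\i} \cite{Ko}), and for a synthetic Ricci bound (Ketterer \cite{Ke}). Schlichting \cite[Theorem 1.2]{S1} showed that if the boundary is compact and $L\geq0$, then a lower bound on the curvature operator survives smoothing up to an arbitrarily small error. This was combined with the Ricci flow in \cite{S2,Ch}. Reiser and Wraith \cite{RW} treated intermediate curvatures, and Frerichs \cite{F}, building on \cite{BH}, recently treated general convex curvature cones and noncompact boundaries. All of these smoothings start from a collar of a single smooth hypersurface. Here we determine when smoothing is possible for metrics whose singular set is arbitrary.

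Let $M$ be a smooth manifold without boundary of dimension $n\geq2$. Let $\cA$ be the Euclidean space of algebraic curvature operators on $\Lambda^2\mathbb R^n$, let $\cI\in\cA$ be the identity, and let $\cP\subset\cA$ be the cone of positive semidefinite operators. By a \emph{curvature condition} we mean a nonempty closed convex $O(n)$-invariant set $\cC\subset\cA$. The curvature operator $\cR(g)$ of a $C^2$-metric is regarded as an element of $\cA$ by means of an orthonormal frame. The function $\dist(\cR(g),\cC)$ does not depend on the frame.

\begin{defin}\label{approx}
A continuous metric $g$ on $M$ satisfies $\cC$ \emph{by approximation} if there are smooth metrics $g^i$ on $M$ such that $g^i\to g$ locally uniformly and $\sup_M\dist(\cR(g^i),\cC)\to0$.
\end{defin}

For $\cC=\kappa\cI+\cP$ this is \cite[Definition 1.1]{S1}, and we then write $\cR(g)\geq\kappa$. In a chart, with respect to the orthonormal frame $g^{-1/2}\partial_1,\dots,g^{-1/2}\partial_n$, the curvature operator has the form
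\begin{equation}\label{divform}
\cR(g)=\partial_j\bigl(a^{ij}(g)\,\partial_ig\bigr)+b(g)(\partial g,\partial g),
\end{equation}
where the $\cA$-valued linear maps $a^{ij}(g)$ and bilinear maps $b(g)$ depend smoothly on the matrix $g$. Hence $\cR(g)$ is an $\cA$-valued distribution whenever $g\in C^0\cap W^{1,2}_\loc$, as observed in \cite{GT}.

\begin{defin}\label{weak}
A metric $g\in C^0\cap W^{1,2}_\loc$ satisfies $\cC$ \emph{weakly} if, in every chart, $\la\cR(g),\vf\ra\in\cC$ for all $\vf\in C_c^\infty$ with $\vf\geq0$ and $\int\vf\,dx=1$.
\end{defin}

We call $g$ \emph{admissible} if $g\in C^0\cap W^{1,p}_\loc$ for some $p>2$, or if $g\in C^\alpha_\loc\cap W^{1,2}_\loc$ for some $\alpha\in(0,1)$. Our main result is

\begin{thm}\label{main}
Let $g$ be an admissible metric on $M$ and let $\kappa\in\mathbb R$. Then $\cR(g)\geq\kappa$ holds by approximation if and only if it holds weakly. In this case each of the following can be arranged separately.
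\begin{itemize}
\item[(i)] If $M$ is closed or $\kappa\neq0$, then $\cR(g^i)\geq\kappa$ for all $i$.
\item[(ii)] If $g$ is smooth outside a compact set $\Sigma$, then $g^i=g$ outside a prescribed neighborhood of $\Sigma$.
\end{itemize}
The ``only if'' part holds for all $g\in C^0\cap W^{1,2}_\loc$.
\end{thm}

For H\"older metrics the Sobolev regularity need not be assumed. It becomes part of the characterization.

\begin{thm}\label{holder}
Let $g\in C^\alpha_\loc$ for some $\alpha\in(0,1)$. Then $\cR(g)\geq\kappa$ by approximation if and only if every point has a harmonic chart in which $g\in W^{1,2}_\loc$ and $\cR(g)\geq\kappa$ weakly.
\end{thm}

We now return to gluing. A \emph{glued metric} is a locally Lipschitz metric $g$ on $M$ together with a closed set $Z$ with $\mathcal H^{n-1}(Z)=0$ and a smooth hypersurface $\Gamma\subset M\setminus Z$, closed in $M\setminus Z$, such that $g$ is $C^2$ on the \emph{regular part} $M\setminus(Z\cup\Gamma)$ and locally $C^2$ up to $\Gamma$ from each side. On $\Gamma$ we let $L$ be the sum of the second fundamental forms of the two sides, with the sign for which a Euclidean ball has positive second fundamental form. The metrics of \cite{S1} are of this type with $Z=\emptyset$. So is every continuous metric which is $C^2$ on each piece of a locally finite decomposition of $M$ into manifolds with corners, such as a smooth triangulation.

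\begin{thm}\label{glue}
A glued metric satisfies $\cR(g)\geq\kappa$ by approximation if and only if $\cR(g)\geq\kappa$ on the regular part and $L\geq0$ on $\Gamma$. No condition is needed along $Z$. Statements (i) and (ii) of Theorem \ref{main} apply.
\end{thm}

In Section \ref{other} we extend Theorems \ref{main} and \ref{glue} to all Ricci flow invariant cones. We then show that if $\cR(g)$ has some weak lower bound, the same smoothing almost preserves \emph{every} curvature condition with $\cC+\cP\subset\cC$, whether or not the Ricci flow preserves it. This gives gluing theorems with corners for sectional, Ricci and flag curvature.

The closest results on rough metrics concern scalar curvature. Distributional lower scalar curvature bounds are preserved by the Ricci--DeTurck flow for $W^{1,p}$-metrics with $p>n$ \cite{JSZ}, for almost continuous $W^{1,p}$-metrics with $p>2$ \cite{LS}, and for $L^\infty\cap W^{1,n}$-metrics \cite{LLS}. For sectional curvature, mollification almost preserves a distributional bound if $g\in C^1$, but for Lipschitz metrics it gives no control of the constant \cite{EKOV}. Distributional and synthetic Ricci bounds are compared in \cite{MR}. Our proof uses Simon's flow from continuous metrics \cite{Si}, and the device of adding a multiple of $t\,\sca\cdot\cI$ to the curvature operator, which is taken from work of Simon and Richard \cite{Si,Ri}. Using the flow to pass curvature bounds to limits is the idea of \cite{Ba,BG,BCW}. Integral estimates like those of Section \ref{flow} appear in \cite{JSZ,LS,LLS}.

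The results have the following limits. We do not know whether the ``if'' part of Theorem \ref{main} holds for metrics in $C^0\cap W^{1,2}$ which are not admissible. If the singular set is noncompact, our metrics $g^i$ need not be complete; for a single smooth hypersurface, \cite{F} gives finer information. Since $g$ is continuous, cone angles along $Z$ are excluded.

\medskip\noindent
Plan of the proof:
\begin{itemize}
\item In Section \ref{aux} we show that a weak curvature condition survives mollification up to an error which is small in $L^1$.
\item In Section \ref{flow} we collect estimates for the Ricci--DeTurck flow $g_t$ starting at $g$.
\item In Section \ref{est} we show that the $L^1$-error along the flow is $O(t^\sigma)$ for some $\sigma>0$. It then vanishes to infinite order, which gives a pointwise bound.
\item In Section \ref{constr} we prove Theorems \ref{main} and \ref{holder}, and in Section \ref{gluesec} we prove Theorem \ref{glue}.
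\end{itemize}

\section{Definitions and auxiliary results}\label{aux}

Under the Ricci flow one has $(\partial_t-\Delta)\cR=Q(\cR)$ in Uhlenbeck's frame. Here $Q:\cA\to\cA$ is an $O(n)$-equivariant quadratic map, and $Q(\cP)\subset\cP$ \cite{H}. We write $Q(\cdot,\cdot)$ for its polarization.

\begin{defin}
An \emph{invariant cone} is a closed convex $O(n)$-invariant cone $\cK\neq\cA$ which contains $\cI$ in its interior and is preserved by the equation $dR/dt=Q(R)$.
\end{defin}

The cone $\cP$ is invariant. We work with a general $\cK$, since this requires no additional argument.

\begin{lemma}\label{alg}
Let $\cK$ be an invariant cone. There are $c,C>0$ such that, for every $R\in\cK$ and every unit vector $\nu\in\cA$ with $\la\nu,\cdot\ra\leq0$ on $\cK$,
\[
\la\nu,\cI\ra\leq-c,\qquad \sca(R)\geq0,\qquad |\la\nu,Q(R,\cI)\ra|\leq C\,\sca(R).
\]
\end{lemma}
\begin{proof}
The first inequality holds because $\cI$ is an interior point. The barycenter of the $O(n)$-orbit of $R$ is $\frac{\sca(R)}{n(n-1)}\cI$. Since $-\cI\notin\cK$, we get $\sca(R)\geq0$. The barycenter lies in the relative interior of the convex hull of the orbit, so $\sca(R)=0$ implies $-R\in\cK$.

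Thus $E=\cK\cap(-\cK)$ is exactly the zero set of $\sca$ in $\cK$. The projection $R'$ of $R$ to $E^\perp$ lies in $\cK$, and by compactness $|R'|\leq C\,\sca(R')=C\,\sca(R)$. The irreducible summands of $\cA$ are pairwise inequivalent. Hence the equivariant map $Q(\cdot,\cI)$ preserves the invariant subspace $E$. As $\nu\perp E$, we have $\la\nu,Q(R,\cI)\ra=\la\nu,Q(R',\cI)\ra$, and the claim follows.
\end{proof}

Given a relatively compact open set $V\subset M$, let $X$ be the double of a compact smooth domain containing $\overline V$ in its interior. Using a cutoff function, we extend $g|_V$ to a metric of the same regularity on $X$, again called $g$. No curvature condition is imposed outside $V$. If $M$ is closed we take $X=V=M$.

Choose a finite atlas of $X$, a subordinate partition of unity $(\eta_s)$ and a standard mollifier $\rho_\delta\geq0$. Put $k_s=g*\rho_\delta$ in the $s$-th chart and $g^\delta=\sum\eta_sk_s$. Then $g^\delta\to g$ uniformly, and also in $W^{1,p}$ if $g\in W^{1,p}$ with $p<\infty$.

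\begin{lemma}\label{moll}
Let $g\in C^0\cap W^{1,2}$, let $U\subset X$ be open, and let $\cC$ be a curvature condition.
\begin{itemize}
\item[(a)] If $g$ satisfies $\cC$ weakly on $U$, then $\dist(\cR(g^\delta),\cC)\to0$ in $L^1_\loc(U)$.
\item[(b)] Suppose that smooth metrics $k^i$ converge to $g$ in $C^0_\loc\cap W^{1,2}_\loc(U)$ and that $\dist(\cR(k^i),\cC)\to0$ in $L^1_\loc(U)$. Then $g$ satisfies $\cC$ weakly on $U$.
\item[(c)] It suffices to check Definition \ref{weak} in one chart around each point.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Work in one chart and let $k=g*\rho_\delta$. Locally we have
\begin{equation}\label{rates}
\|k-g\|_\infty+\|k-g\|_{W^{1,2}}\to0,\qquad\|k-g\|_2=O(\delta),\qquad\|\partial^2k\|_2=o(\delta^{-1}).
\end{equation}
By \eqref{divform}, the difference $\cR(k)-\cR(g)*\rho_\delta$ equals
\begin{align*}
\partial_j\bigl[(a^{ij}(k)-a^{ij}(g))\partial_ik\bigr]
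&+\partial_j\bigl[a^{ij}(g)(\partial_ig*\rho_\delta)-(a^{ij}(g)\partial_ig)*\rho_\delta\bigr]\\
&+\bigl[b(k)(\partial k,\partial k)-b(g)(\partial g,\partial g)*\rho_\delta\bigr].
\end{align*}
The first and third terms tend to zero in $L^1_\loc$ by \eqref{rates}. So does the second, by Friedrichs' commutator lemma: if $A\in W^{1,2}$ and $Y\in L^2$, then $\partial[A(Y*\rho_\delta)-(AY)*\rho_\delta]\to0$ in $L^1_\loc$ (cf.\ \cite[Lemma II.1]{DL}). Since $\cR(g)*\rho_\delta$ takes values in $\cC$, we obtain $\dist(\cR(k),\cC)\to0$ in $L^1_\loc$.

Now express all $k_s$ in one chart; they still satisfy \eqref{rates}. We have
\[
\partial^2g^\delta=\sum\eta_s\partial^2k_s+\sum\bigl(2\partial\eta_s\,\partial(k_s-g)+\partial^2\eta_s\,(k_s-g)\bigr),
\]
and $(a(g^\delta)-a(k_s))\partial^2k_s\to0$ in $L^1_\loc$. Therefore $\cR(g^\delta)-\sum\eta_s\cR(k_s)\to0$ in $L^1_\loc$. The convexity of $\dist(\cdot,\cC)$ gives (a).

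(b) By \eqref{divform} we have $\la\cR(k^i),\vf\ra\to\la\cR(g),\vf\ra$. Apply Jensen's inequality.

(c) The first half of the proof of (a) uses only one chart. By (b) the condition then holds in all charts on the same domain. A partition of unity and the convexity of $\cC$ finish the proof.
\end{proof}

\section{The flow $g_t$}\label{flow}

Let $g$ be a continuous metric and $h$ a smooth metric on the closed manifold $X$. The connection $\nabla$ and the norms of derivatives refer to $h$. Constants $C,c>0$ are independent of $t$, $i$ and $\delta$, and $C_n$ depends only on $n$. The Ricci--DeTurck flow is
\[
\partial_tg_t=-2\Ric(g_t)+\mathcal L_Wg_t,\qquad W^k=g_t^{ab}\bigl(\Gamma^k_{ab}(g_t)-\Gamma^k_{ab}(h)\bigr).
\]
With $\Box=\partial_t-g_t^{ab}\nabla_a\nabla_b$ it reads
\begin{equation}\label{rdt}
\Box g_t=g_t^{-1}*g_t^{-1}*\nabla g_t*\nabla g_t+g_t^{-1}*g_t*\cR(h).
\end{equation}
We use the following case of \cite[Theorem 1.1]{Si}. There are $T>0$ and constants $C_j$, depending on $h$, such that every smooth metric $g_0$ with $\|g_0-h\|_\infty\leq\ve_0(n)$ is the initial value of a smooth solution on $X\times[0,T]$ with
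\begin{equation}\label{simon}
h/2\leq g_t\leq2h,\qquad|\nabla^jg_t|\leq C_jt^{-j/2}.
\end{equation}

\begin{lemma}\label{barrier}
There are $A,\ve_1>0$, depending only on $n$, with the following property. Let $g_t$ be a solution of \eqref{rdt} which satisfies \eqref{simon} and is continuous up to $t=0$. Let $k$ be a $C^2$-metric on an open set, and put $v=g_t-k$ and $\Lambda=1+|\nabla k|^2+|\nabla^2k|$. Wherever $0<|v|\leq\ve_1$, the function $u=|v|+A|v|^2$ satisfies $u\leq2|v|$ and $\Box u\leq C\Lambda$. If $k$ is $C^2$ on $X$, then
\begin{equation}\label{c0}
\|g_t-k\|_\infty\leq2\|g_0-k\|_\infty+Ct\|\Lambda\|_\infty
\end{equation}
as long as the right hand side is less than $\ve_1$.
\end{lemma}
\begin{proof}
By \eqref{rdt} we have $|\Box v|\leq C_n|\nabla v|^2+C\Lambda$. Hence
\[
\Box|v|\leq C_n|\nabla v|^2+C\Lambda,\qquad\Box|v|^2\leq-|\nabla v|^2+2|v|\bigl(C_n|\nabla v|^2+C\Lambda\bigr).
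\]
Take $A=2C_n$ and $\ve_1=1/(4C_n)$. The maximum principle and a continuity argument give \eqref{c0}.
\end{proof}

Fix a small $\ve=\ve(n)$ and choose $h$ with $\|g-h\|_\infty<\ve/4$. We only consider initial metrics within $\ve/4$ of $h$. By \eqref{c0} with $k=h$, after decreasing $T$ all their flows satisfy $\|g_t-h\|_\infty\leq\ve$.

\begin{lemma}\label{small}
Let $g^i\to g$ uniformly, with $g^i$ smooth. Then
\[
\omega(t):=\sup_i\bigl(\|g^i_t-g^i\|_\infty+t\|\nabla g^i_t\|_\infty^2+t\|\nabla^2g^i_t\|_\infty\bigr)\to0\qquad\text{as }t\to0.
\]
\end{lemma}
\begin{proof}
Given a small $\eta>0$, choose a smooth $k$ with $\|g-k\|_\infty<\eta$. For large $i$ and small $t$, \eqref{c0} gives $\|g^i_t-k\|_\infty\leq3\eta$. Apply
\begin{equation}\label{interp}
\|\nabla^jv\|_\infty^2\leq C\|v\|_\infty\|v\|_{C^{2j}},\qquad j=1,2,
\end{equation}
to $v=g^i_t-k$ and use \eqref{simon}. The finitely many remaining flows are smooth up to $t=0$.
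\end{proof}

Thus a subsequence of the flows $g^i_t$ converges, smoothly for $t>0$, to a solution which attains $g$ uniformly and obeys the same estimates. From now on $g_t$ denotes such a limit of the flows $g^\delta_t$ of the mollified metrics, along a fixed sequence $\delta\to0$. In particular $t|\cR(g_t)|\to0$ uniformly.

\begin{prop}\label{flowprop}
The following statements hold for small $t$.
\begin{itemize}
\item[(a)] If $g\in C^\alpha$, then $|\nabla g_t|^2+|\nabla^2g_t|\leq Ct^{\alpha/4-1}$.
\item[(b)] If $g$ is $C^2$ near a compact set $D$, then $|g_t-g|\leq Ct$ on $D$.
\item[(c)] Let $g\in W^{1,p}$ with $2\leq p\leq3$. Then $\|\nabla g_t\|_p\leq C$ and $g_t\to g$ in $W^{1,2}$. Moreover $\|\cR(g_t)\|_p\leq C_\gamma t^{-1/2-\gamma}$ for every $\gamma>0$, and
\begin{equation}\label{tail}
\lim_{\tau\to0}\limsup_{\delta\to0}\int_0^\tau\!\!\int_X\bigl(|\nabla^2g^\delta_t|^2+|\nabla g^\delta_t|^4\bigr)=0.
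\end{equation}
\item[(d)] Let $g\in W^{1,2}$ or $g\in C^\alpha$. If smooth metrics $g^i$ converge uniformly to $g$, then $g^i_t\to g_t$ smoothly for $t>0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Fix $t$ and take $k=g^\delta$ with $\delta=\sqrt t$. Then $\|g-k\|_\infty\leq Ct^{\alpha/2}$ and $|\nabla^jk|\leq Ct^{(\alpha-j)/2}$ for $j\geq1$. So \eqref{c0} gives $\|g_t-k\|_\infty\leq Ct^{\alpha/2}$. Now use \eqref{interp} and \eqref{simon}.

(b) Let $\Omega\supset D$ be open, with $g$ of class $C^2$ near $\overline\Omega$. Let $\zeta\geq0$ be smooth, with $\zeta=0$ on $D$ and $\zeta\geq2\ve_1$ on $\partial\Omega$. Since $|\Box\zeta|\leq C$, Lemma \ref{barrier} with $k=g$ and the maximum principle give $u\leq\zeta+Ct$ on $\Omega$.

(c) Consider first a smooth flow, and put $f=(1+|\nabla g_t|^2)^{1/2}$. Differentiating \eqref{rdt} gives
\[
\partial_t\nabla g_t=\nabla_a(g_t^{ab}\nabla_b\nabla g_t)+E,\qquad|E|\leq C_n\bigl(|\nabla g_t||\nabla^2g_t|+|\nabla g_t|^3\bigr)+Cf.
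\]
Let $q\in[2,3]$. We multiply by $qf^{q-2}\nabla g_t$, integrate by parts and use Young's inequality to obtain
\[
\frac d{dt}\int f^q\leq-\frac12\int f^{q-2}|\nabla^2g_t|^2+C_n\int f^{q-2}|\nabla g_t|^4+C\int f^q.
\]
Writing one factor $\nabla g_t$ as $\nabla(g_t-h)$ and integrating by parts, we find
\[
\int f^{q-2}|\nabla g_t|^4\leq C_n\ve\int f^{q-2}|\nabla g_t|^2|\nabla^2g_t|,
\qquad\text{hence}\qquad
\int f^{q-2}|\nabla g_t|^4\leq C_n\ve^2\int f^{q-2}|\nabla^2g_t|^2.
\]
Since $\ve$ is small, it follows that
\[
\frac d{dt}\int f^q+c\int f^{q-2}\bigl(|\nabla^2g_t|^2+|\nabla g_t|^4\bigr)\leq C\int f^q.
\]
Apply this to $g^\delta_t$ and let $\delta\to0$. The choice $q=p$ gives $\|\nabla g_t\|_p\leq C$. The choice $q=2$ gives
\[
\|\nabla g_\tau\|_2^2+c\limsup_{\delta\to0}\int_0^\tau\!\!\int\bigl(|\nabla^2g^\delta_t|^2+|\nabla g^\delta_t|^4\bigr)\leq\|\nabla g\|_2^2+C\tau.
\]
As $\nabla g_\tau\to\nabla g$ weakly in $L^2$, this implies both strong convergence and \eqref{tail}.

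Finally, for $j\geq2$ and $r=pj/(j-1)$, the Gagliardo--Nirenberg inequality and \eqref{simon} give
\[
\|\nabla^2g_t\|_r\leq C\|\nabla g_t\|_p^{1-1/j}\|\nabla g_t\|_{C^j}^{1/j}\leq Ct^{-1/2-1/(2j)}.
\]
Also $\||\nabla g_t|^2\|_p\leq Ct^{-1/2}$. Since $|\cR(g_t)|\leq C(1+|\nabla^2g_t|+|\nabla g_t|^2)$, the curvature bound follows.

(d) Let $\hat g_t$ be a subsequential limit of $g^i_t$ and put $v=\hat g_t-g_t$. Writing \eqref{rdt} in divergence form, we get
\[
\partial_tv=\nabla_a\bigl(\hat g_t^{ab}\nabla_bv+(\hat g_t^{ab}-g_t^{ab})\nabla_bg_t\bigr)+E',
\]
where $|E'|\leq C_n(|\nabla v|^2+|\nabla v||\nabla g_t|+|v||\nabla g_t|^2)+C|v|$. Since $|v|\leq2\ve$, this implies
\[
\frac d{dt}\int|v|^2\leq C\int(1+|\nabla g_t|^2)|v|^2.
\]
By (a) or (c), the right hand side is at most $Ct^{\theta-1}$ for some $\theta>0$. So $\int|v|^2=O(t^\theta)$. By Lemma \ref{small}, the right hand side is also at most $\frac\theta{2t}\int|v|^2$ for small $t$. Thus $t^{-\theta/2}\int|v|^2$ is nonincreasing and tends to zero as $t\to0$. Hence $v=0$.
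\end{proof}

\section{Estimating $\cR(g_t)$}\label{est}

In this section $\cR$, $\Ric$, $\sca$, $\Delta$ and the volume form $d\mu_t$ belong to the evolving metric. On functions we have $\Box=\partial_t-\Delta-W$. This is the heat operator of the Ricci flow which corresponds to \eqref{rdt} under diffeomorphisms. For a curvature condition $\cC$ and constants $\beta_0,\beta_1\geq0$, put
\begin{equation}\label{wdef}
\psi=t(\beta_0+\beta_1\,\sca),\qquad w=\dist(\cR+\psi\cI,\cC).
\end{equation}
By Lemma \ref{small}, $\psi\to0$ uniformly as $t\to0$. Furthermore,
\[
\Box\psi\geq\beta_0+\beta_1\sca,\qquad w\leq C(1+|\cR|)\leq C/t,\qquad|\nabla w|\leq Ct^{-3/2}.
\]
The first inequality follows from $\Box\,\sca=2|\Ric|^2$.

Where $w>0$, let $\nu$ be the gradient of $\dist(\cdot,\cC)$ at $\cR+\psi\cI$. It is an outer unit normal of $\cC$ at the nearest point. In the sense of distributions,
\begin{equation}\label{chain}
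\Box w\leq\mathbf 1_{\{w>0\}}\,\la\nu,Q(\cR)+(\Box\psi)\cI\ra.
\end{equation}
Indeed, let $\Theta$ be smooth, convex and nondecreasing, and zero near $0$. Then $\Theta(\dist(\cdot,\cC))$ is convex, $O(n)$-invariant and $C^1$. After mollifying it on $\cA$ we may apply the chain rule and discard the Hessian term. Letting $\Theta'\to\mathbf 1_{(0,\infty)}$ gives \eqref{chain}.

Since $\partial_td\mu_t=(\dv W-\sca)d\mu_t$, an inequality $\Box w\leq F$ implies, for smooth time-independent $\vf\geq0$,
\begin{equation}\label{int}
\frac d{dt}\int\vf w\,d\mu_t\leq\int\vf F\,d\mu_t+\int w\,(\Delta\vf-W\vf-\sca\,\vf)\,d\mu_t.
\end{equation}
Here $|\Delta\vf-W\vf|\leq C(|\nabla^2\vf|+|\nabla g_t||\nabla\vf|)$.

\begin{lemma}\label{initial}
If $g\in C^0\cap W^{1,2}$ satisfies $\cC$ weakly on an open set $V$, then $w\to0$ in $L^1_\loc(V)$ as $t\to0$.
\end{lemma}
\begin{proof}
Since $\psi\to0$, we may assume that $\psi=0$. Let $w^\delta$ be the corresponding function for the flow $g^\delta_t$. By \eqref{chain} we have $\Box w^\delta\leq C|\cR(g^\delta_t)|^2$. So for nonnegative $\vf\in C_c^\infty(V)$, \eqref{int} gives
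\[
\int\vf w^\delta\,d\mu_\tau\leq\int\vf w^\delta\,d\mu_0+C\int_0^\tau\!\!\int_X\bigl(1+|\nabla^2g^\delta_t|^2+|\nabla g^\delta_t|^4\bigr).
\]
Let $\delta\to0$ and use Lemma \ref{moll}(a). Then let $\tau\to0$ and use \eqref{tail}.
\end{proof}

The next two lemmas assume that
\begin{equation}\label{sub}
\Box w\leq C_1(1+|\cR|)w\qquad\text{on }V\times(0,T'].
\end{equation}
Let $\zeta\in C_c^\infty(V)$ with $0\leq\zeta\leq1$, let $l=10n+8$, and put $m(t)=\int\zeta^lw\,d\mu_t$. By \eqref{int},
\begin{equation}\label{mprime}
m'\leq C\int\zeta^l(1+|\cR|)w\,d\mu_t+C\int(1+|\nabla g_t|)\zeta^{l-2}w\,d\mu_t.
\end{equation}
The last term is absent if $V=X$ and $\zeta=1$. The coefficient $|\cR|=o(1/t)$ need not be integrable in time, so $m(t)\to0$ does not suffice for Gronwall's inequality. Admissibility provides the rate which is needed.

\begin{lemma}\label{rate}
Let $g$ be admissible and satisfy $\cC$ weakly on $V$, and assume \eqref{sub}. Then $m(t)=O(t^\sigma)$ for some $\sigma\in(0,1/8]$.
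\end{lemma}
\begin{proof}
By Proposition \ref{flowprop}(c), the last term of \eqref{mprime} is at most
\[
C(1+\|\nabla g_t\|_2)(1+\|\cR\|_2)\leq Ct^{-3/4}.
\]
If $g\in C^\alpha$, the first term is at most $Ct^{\alpha/4-1}m$, and we put $\sigma=1/8$.

If $g\in W^{1,p}$, we may assume $2<p\leq3$, and we put $\sigma=(p-2)/8$. The set where $|\cR|\leq t^{-3/4}$ contributes at most $Ct^{-3/4}m$ to the first term. By Proposition \ref{flowprop}(c) with $\gamma=\sigma/p$, its complement contributes at most
\[
C\int_{\{|\cR|>t^{-3/4}\}}|\cR|^2\leq Ct^{3(p-2)/4}\|\cR\|_p^p\leq Ct^{3(p-2)/4-p/2-\sigma}=Ct^{\sigma-1}.
\]
In both cases $m'\leq\lambda(t)m+Ct^{\sigma-1}$ with $\lambda$ integrable at $0$. By Lemma \ref{initial} we have $m(0+)=0$. Gronwall's inequality gives the claim.
\end{proof}

\begin{lemma}\label{boot}
Consider the flow $g_t$, or one of the flows $g^i_t$ of Lemma \ref{small}. Assume \eqref{sub} and $m(t)=O(t^\sigma)$ with $0<\sigma\leq1$. Let $D$ be a compact set near which $\zeta=1$. Then
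\[
w\leq Ct\qquad\text{on }D\times(0,T''].
\]
The constants $C$ and $T''$ depend only on $h$, $\omega$, $\sigma$, $\zeta$, $D$, $T'$, $C_1$, $\beta_0$, $\beta_1$ and a bound for $\dist(0,\cC)$. They do not depend on the constant in $O(t^\sigma)$. If $V=X$ and $\zeta=1$, then $w=0$ on $X\times(0,T'']$.
\end{lemma}
\begin{proof}
By Lemma \ref{small} we can choose $T''$ such that the first term of \eqref{mprime} is at most $\frac\sigma{2t}m$. If $\zeta=1$, then $t^{-\sigma/2}m$ is nonincreasing with limit $0$ at $t=0$, so $m=0$.

In general we use $|\nabla g_t|\leq Ct^{-1/2}$ and $w\leq C/t$. By the inequalities of H\"older and Young, the last term of \eqref{mprime} is at most
\[
Ct^{-1/2-2/l}m^{1-2/l}=C(m/t)^{1-2/l}\,t^{1/2-4/l}\leq\frac\sigma{4t}m+Ct^{l/4-2}.
\]
Hence $(t^{-3\sigma/4}m)'\leq Ct^{l/4-2-3\sigma/4}$. Since $t^{-3\sigma/4}m\to0$, integration gives $m\leq Ct^{l/4-1}$.

Suppose that $w(x,t)=s$ with $x\in D$. Since $|\nabla w|\leq Ct^{-3/2}$ and $s\leq C/t$, we have $w\geq s/2$ on a ball of radius $cst^{3/2}$ on which $\zeta=1$. Therefore
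\[
cs^{n+1}t^{3n/2}\leq m(t)\leq Ct^{l/4-1}=Ct^{3n/2+n+1},
\]
which gives $s\leq Ct$.
\end{proof}

\begin{lemma}\label{cone}
Let $\cC=\kappa\cI+\cK$ with $\cK$ an invariant cone. There are $\beta_0,\beta_1,C_1$, depending only on $\cK$ and a bound for $|\kappa|$, such that \eqref{sub} holds wherever $|\psi|\leq1$. For $\kappa=0$ one can take $\beta_0=\beta_1=0$.
\end{lemma}
\begin{proof}
At a point where $w>0$ we write
\[
\cR=R_0+(\kappa-\psi)\cI+w\nu,
\]
where $R_0\in\cK$ and $\nu$ is an outer normal of $\cK$ at $R_0$. Invariance of $\cK$ gives $\la\nu,Q(R_0)\ra\leq0$. We also have $|Q(\cR)-Q(\cR-w\nu)|\leq C(1+|\cR|)w$. With \eqref{chain}, this settles the case $\kappa=0$, $\psi=0$.

In general, we expand $Q(R_0+(\kappa-\psi)\cI)$ and use Lemma \ref{alg} and $|\psi|\leq1$. This gives
\begin{align*}
\la\nu,Q(\cR)\ra&\leq C_0(1+\sca(R_0))+C(1+|\cR|)w,\\
\Box\psi&\geq\beta_0+\beta_1\bigl(\sca(R_0)-C_2-C_2w\bigr),
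\end{align*}
where $C_0$ and $C_2$ do not depend on $\beta_0$ and $\beta_1$. With $c$ as in Lemma \ref{alg}, choose $\beta_1=C_0/c$ and $\beta_0=\beta_1(C_2+1)$. Then $\Box\psi+\beta_1C_2w\geq\beta_1(1+\sca(R_0))>0$, so
\[
(\Box\psi)\la\nu,\cI\ra\leq-C_0(1+\sca(R_0))+Cw.
\]
Now \eqref{chain} gives \eqref{sub}.
\end{proof}

\begin{prop}\label{key}
Let $\cC=\kappa\cI+\cK$ with $\cK$ an invariant cone, and let $V\subset X$ be open. Assume one of the following:
\begin{itemize}
\item[(a)] $g$ is admissible and satisfies $\cC$ weakly on $V$;
\item[(b)] $g\in C^0\cap W^{1,2}$ or $g\in C^\alpha$, and $g|_V$ satisfies $\cC$ by approximation.
\end{itemize}
Then $\dist(\cR(g_t),\cC)\to0$ locally uniformly on $V$ as $t\to0$. In case (a), if $V=X$ and $\kappa=0$, then $\cR(g_t)\in\cK$ for small $t>0$.
\end{prop}
\begin{proof}
Case (a) follows from Lemmas \ref{cone}, \ref{rate} and \ref{boot}, because $\psi\to0$ uniformly.

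In case (b), let $V'\Subset V$. Patch the approximating metrics with mollifications of $g$ outside $V'$. This gives smooth metrics $g^i\to g$ on $X$ with $\cR(g^i)\in\cC_i:=\kappa_i\cI+\cK$ on $V'$, where $\kappa_i\to\kappa$. Let $w^i$ be defined by \eqref{wdef} for $g^i_t$ and $\cC_i$. By Lemmas \ref{small} and \ref{cone}, it satisfies \eqref{sub} with constants independent of $i$.

Each flow $g^i_t$ is smooth up to $t=0$, where $w^i$ vanishes on $V'$. So the corresponding integral $m$ is $O(t)$. Lemma \ref{boot} gives $w^i\leq Ct$ on compact subsets of $V'$, uniformly in $i$. By Proposition \ref{flowprop}(d) we get $w\leq Ct$ there for the flow $g_t$.
\end{proof}

\section{Constructing the smooth metrics}\label{constr}

\begin{lemma}\label{global}
Let $g$ be a continuous metric on $M$ and let $\cC$ be a curvature condition. Suppose that for each open $V\Subset M$ the flow on the associated closed manifold $X$ satisfies $\dist(\cR(g_t),\cC)\to0$ locally uniformly on $V$. Then $g$ satisfies $\cC$ by approximation. If $g$ is smooth and satisfies $\cC$ outside a compact set $\Sigma$, then the approximating metrics can be chosen equal to $g$ outside any neighborhood of $\Sigma$.
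\end{lemma}
\begin{proof}
For the first claim we may assume that $M$ is connected. If $M$ is closed, take $g^i=g_{t_i}$ with $t_i\to0$. Otherwise, exhaust $M$ by compact domains $D_i$ such that no component of $M\setminus D_i$ is relatively compact. Near $D_i$, the flow provides a smooth metric $k$ with $|k-g|<1/i$ and $\dist(\cR(k),\cC)<1/i$.

The second inequality is an open, diffeomorphism invariant differential relation. By Gromov's relative $h$-principle for open manifolds \cite[Section 7.2]{EM}, a formal solution of such a relation on $M$ which is holonomic near $D_i$ can be replaced by a genuine solution without changing it near $D_i$.

A formal solution is obtained as follows. Extend $k$ to any metric on $M$. Curvature is a surjective affine function of the second derivatives. We may therefore alter the second order part of the $2$-jet away from $D_i$, so that the curvature interpolates linearly between $\cR(k)$ and a multiple of $\cI$ which lies in $\cC$. Such a multiple exists by averaging over $O(n)$. The resulting genuine solution is $g^i$.

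For the second claim, let $\chi$ be a cutoff function with compact support in the given neighborhood and with $\chi=1$ near $\Sigma$. Put $v=g_t-g$ and consider the smooth metric $g+\chi v$. Near the closure of $\{0<\chi<1\}$ we have $|v|\leq Ct$ by Proposition \ref{flowprop}(b), and $|\nabla^2v|=o(1/t)$ by Lemma \ref{small}. Hence $|\nabla v|=o(1)$ by interpolation, and $|v||\nabla^2v|=o(1)$. In charts, \eqref{divform} now gives
\[
\cR(g+\chi v)=\chi\cR(g_t)+(1-\chi)\cR(g)+o(1).
\]
The claim follows from the convexity of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue for $\cC=\kappa\cI+\cK$ with any invariant cone $\cK$.

If $g$ is admissible and satisfies $\cC$ weakly, then Proposition \ref{key}(a) and Lemma \ref{global} give the approximations, and also (ii). For closed $M$ and $\kappa=0$, statement (i) is part of Proposition \ref{key}. For $\kappa\neq0$ we have $\cR(g^i)\in\kappa_i\cI+\cK$ with $\kappa_i\to\kappa$, and for large $i$ the metrics $(\kappa_i/\kappa)g^i$ satisfy $\cC$ exactly.

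Conversely, let $g\in C^0\cap W^{1,2}_\loc$ satisfy $\cC$ by approximation. By Propositions \ref{key}(b) and \ref{flowprop}(c), Lemma \ref{moll}(b) applies to the metrics $g_t$ on each $V\Subset M$. So $g$ satisfies $\cC$ weakly.
\end{proof}

For Theorem \ref{holder} we need a consequence of Bochner's formula.

\begin{lemma}\label{bochner}
Let $g$ be a continuous metric on a closed coordinate ball $\overline B$ which is a uniform limit of smooth metrics $g^i$ with $\Ric(g^i)\geq-K$. If $u\in W^{1,2}(B)$ is $g$-harmonic, then $f=|du|_g^2$ lies in $W^{1,2}_\loc(B)$ and satisfies $\Delta_gf\geq-2Kf$ weakly.
\end{lemma}
\begin{proof}
Let $u_i$ be $g^i$-harmonic with $u_i-u\in W^{1,2}_0(B)$. Then $u_i\to u$ in $W^{1,2}$, so $f_i=|du_i|^2_{g^i}\to f$ in $L^1$. By Bochner's formula, $\Delta_{g^i}f_i\geq-2Kf_i$. The operators $\Delta_{g^i}$ are uniformly elliptic in divergence form. Moser's estimate and Caccioppoli's inequality therefore bound $f_i$ in $L^\infty_\loc\cap W^{1,2}_\loc$, and we can pass to the limit.
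\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
By Schauder theory, every point has a harmonic chart $u=(u^1,\dots,u^n)$ of class $C^{1,\alpha}$, and $g$ is $C^\alpha$ in this chart \cite[Chapter 3]{T}. On relatively compact subsets, Definition \ref{approx} is invariant under $C^1$-diffeomorphisms. Indeed, one approximates the diffeomorphism in $C^1$ by smooth ones and pulls back the metrics $g^i$.

Suppose that $\cR(g)\geq\kappa$ by approximation. By Lemma \ref{bochner} and polarization, the functions $\la du^a,du^b\ra_g$ lie in $W^{1,2}_\loc$. They are the coefficients of $g^{-1}$ in the harmonic chart, and composition with $u^{-1}$ preserves $W^{1,2}_\loc$. So $g$ is admissible in this chart, and Theorem \ref{main} gives the weak inequality.

Conversely, suppose that the condition in harmonic charts holds. By Theorem \ref{main} and the invariance above, each point has a neighborhood on which $\cR(g)\geq\kappa$ by approximation. Proposition \ref{key}(b), applied to these neighborhoods, verifies the hypothesis of Lemma \ref{global}.
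\end{proof}

\section{The curvature operator of a glued metric}\label{gluesec}

For symmetric bilinear forms $A$ and $B$ we use the product
\[
(A\we B)_{ijkl}=\tfrac12(A_{ik}B_{jl}-A_{jk}B_{il}+B_{ik}A_{jl}-B_{jk}A_{il}).
\]
Let $N$ be a unit normal of $\Gamma$ and $P^N=N^\flat\otimes N^\flat$. We extend $L$ by $L(N,\cdot)=0$. If $e_i$ are orthonormal eigenvectors of $L|_{T\Gamma}$ with eigenvalues $\lambda_i$, then $L\we P^N$ has eigenvalue $\lambda_i/2$ on $e_i\we N$ and vanishes on $\Lambda^2T\Gamma$.

\begin{lemma}\label{jump}
Let $g$ be a glued metric which satisfies $\cC$ on the regular part. If $\cC+sL\we P^N\subset\cC$ for all $s\geq0$ at every point of $\Gamma$, then $g$ satisfies $\cC$ weakly on $M$. Conversely, if a glued metric satisfies $\kappa\cI+\cK$ weakly, with $\cK$ an invariant cone, then it satisfies this condition on the regular part, and $L\we P^N\in\cK$ on $\Gamma$.
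\end{lemma}
\begin{proof}
Take a chart in $M\setminus Z$ with $\Gamma=\{x^n=0\}$. Let $J$ be the jump of $\partial_ng$ from $x^n<0$ to $x^n>0$. Tangential derivatives of $g$ do not jump. So for $i,j<n$ the jump of $\Gamma^n_{ij}$ is $-\frac12|dx^n|^2J_{ij}$, and
\begin{equation}\label{LJ}
L_{ij}=-\tfrac12|dx^n|\,J_{ij}.
\end{equation}
The singular part of the distribution $\cR(g)$ comes from the terms
\[
\tfrac12(\partial_j\partial_kg_{il}+\partial_i\partial_lg_{jk}-\partial_j\partial_lg_{ik}-\partial_i\partial_kg_{jl})
\]
of $R_{ijkl}$. It equals $-J\we(dx^n\otimes dx^n)\,\delta_0(x^n)$, which depends only on the tangential part of $J$. Thus
\[
\cR(g)=\cR^{\textnormal{reg}}+2|dx^n|\,(L\we P^N)\,\delta_0(x^n),
\]
where $\cR^{\textnormal{reg}}$ is the classical curvature of the regular part. Concentrating test functions at a point gives the converse statement. Together with Lemma \ref{moll}(c), the formula also gives the first statement on $M\setminus Z$.

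It remains to cross $Z$. Let $\vf$ be a test function as in Definition \ref{weak}. Since $\mathcal H^{n-1}(Z)=0$, we can cover $Z\cap\operatorname{supp}\vf$ by finitely many balls with $\sum r_j^{n-1}$ arbitrarily small. This yields smooth functions $0\leq\chi_i\leq1$ which vanish near $Z\cap\operatorname{supp}\vf$ and satisfy $\|1-\chi_i\|_{W^{1,1}}\to0$. As $g$ is locally Lipschitz, \eqref{divform} gives $\la\cR(g),\chi_i\vf\ra\to\la\cR(g),\vf\ra$. Since $\int\chi_i\vf\to1$ and $\cC$ is closed, we get $\la\cR(g),\vf\ra\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
A glued metric is admissible, and $L\we P^N\in\cP$ if and only if $L\geq0$. Apply Theorem \ref{main} and Lemma \ref{jump}.
\end{proof}

\section{Similar results for other curvature conditions}\label{other}

\subsection{Bi-curvature, isotropic curvature and scalar curvature}

The arguments above were given for all invariant cones, so they prove the following.

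\begin{thm}\label{cones}
Let $\cK$ be an invariant cone. Theorem \ref{main} holds with the condition $\kappa\cI+\cK$ in place of $\cR\geq\kappa$. A glued metric satisfies $\kappa\cI+\cK$ by approximation if and only if it satisfies this condition on the regular part and $L\we P^N\in\cK$ on $\Gamma$.
\end{thm}

The cones in the following list are invariant (see \cite{W}). Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $L$ on $T\Gamma$.
\begin{itemize}
\item For bi-curvature (the sum of the two smallest eigenvalues of $\cR$) and for the cones PIC1 and PIC2, with $n\geq3$, the gluing condition is $L\geq0$. Indeed, these cones contain $\cP$, their elements have nonnegative Ricci curvature, and $\Ric(L\we P^N)=\frac12(L+\tr L\cdot P^N)$.
\item For isotropic curvature, with $n\geq4$, the condition is $\lambda_1+\lambda_2\geq0$. Indeed, on an isotropic plane spanned by $z_1,z_2$ the curvature of $L\we P^N$ is $\frac12L(y,\bar y)$, where $y=\la z_1,N\ra z_2-\la z_2,N\ra z_1$. The vectors $y$ which occur are exactly the isotropic vectors tangent to $\Gamma$.
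\item For scalar curvature the condition is $\tr L\geq0$. For this cone, the smoothing of $W^{1,p}$-metrics on closed manifolds is due to Litzinger and Simon \cite{LS}.
\end{itemize}

\subsection{Sectional, Ricci and flag curvature}

We call a curvature condition \emph{monotone} if $\cC+\cP\subset\cC$. Lower bounds on sectional, Ricci, intermediate Ricci and flag curvature are monotone, as are all other conditions considered in \cite{S1}. In general the Ricci flow does not preserve them. However, if $\cR$ is bounded below, the quadratic part of the reaction term has the right sign, and the remainder is only linear in the curvature.

\begin{thm}\label{mono}
Let $g$ be admissible, and assume that each point has a neighborhood on which $\cR(g)\geq-K$ weakly for some $K$. If $g$ satisfies a monotone condition $\cC$ weakly, then it satisfies $\cC$ by approximation, and Theorem \ref{main}(ii) applies. If $M$ is closed, the same metrics $g_t$ serve for all such $\cC$.
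\end{thm}
\begin{proof}
Let $V'\Subset V\Subset M$. By Proposition \ref{key}(a) there is $K'$ such that $P:=\cR(g_t)+K'\cI\in\cP$ on $V'$ for small $t$. Define $w$ by \eqref{wdef}. As $\cC$ is monotone, its outer normals $\nu$ satisfy $\la\nu,\cdot\ra\leq0$ on $\cP$. Since $Q(P)\in\cP$, we have $\la\nu,Q(P)\ra\leq0$. Lemma \ref{alg} for the cone $\cP$ then gives $\la\nu,\cI\ra\leq-c$ and
\[
\la\nu,Q(\cR)\ra=\la\nu,Q(P)-2K'Q(P,\cI)+K'^2Q(\cI)\ra\leq C_0(1+\sca(P)).
\]
Choose $\beta_1=C_0/c$ and $\beta_0=\beta_1(1+n(n-1)K')$. Then $\Box\psi\geq\beta_1(1+\sca(P))$, and \eqref{chain} yields $\Box w\leq0$ on $V'$. By Lemmas \ref{rate} and \ref{boot}, $\dist(\cR(g_t),\cC)\to0$ locally uniformly on $V'$. Now apply Lemma \ref{global}.
\end{proof}

\begin{thm}\label{monoglue}
Let $g$ be a glued metric which satisfies a monotone condition $\cC$ on the regular part. Assume that the curvature operator of the regular part is bounded below locally in $M$; this is automatic for a locally finite decomposition into $C^2$-pieces with corners.
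\begin{itemize}
\item[(a)] If $L\geq0$, then $g$ satisfies $\cC$ by approximation, and Theorem \ref{main}(ii) applies.
\item[(b)] If the Ricci curvature is bounded below on $\cC$ and $g$ satisfies $\cC$ by approximation, then $L\geq0$.
\end{itemize}
\end{thm}
\begin{proof}
(a) By Lemma \ref{jump}, $g$ satisfies $\cC$ weakly, and locally $\cR(g)\geq-K$ weakly. Apply Theorem \ref{mono}.

(b) For two complete pieces compare \cite{Ke}; we give a local argument. At a point of $\Gamma$ choose coordinates with $\Gamma=\{x^n=0\}$ and $g_{ij}(0)=\delta_{ij}$. On the unit ball $B$ consider the rescaled metrics $g^r_{ij}(x)=g_{ij}(rx)$. They have Lipschitz constant $O(r)$, and
\[
g^r_{ij}=\delta_{ij}+rk_{ij}+o(r)
\]
uniformly, where $k$ is continuous and linear on each side of $\Gamma$. Each $g^r$ is a uniform limit of smooth metrics with $\Ric\geq-Kr^2$, for a fixed $K$.

Let $e$ be a unit vector tangent to $\Gamma$, and let $u^r$ be $g^r$-harmonic with boundary values $\la e,x\ra$. By the energy estimate, $(u^r-\la e,x\ra)/r$ converges in $W^{1,2}_0(B)$ to the solution $y$ of
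\[
\Delta y=\dv\bigl(ke-\tfrac12(\tr k)e\bigr),
\]
where the operators are Euclidean. Hence $f^r=|du^r|^2_{g^r}$ satisfies $(f^r-1)/r\to2\partial_ey-k(e,e)$ in $L^1$.

For nonnegative $\vf\in C_c^\infty(B)$, Lemma \ref{bochner} gives
\[
\int\frac{f^r-1}r\,\Delta_{g^r}\vf\,d\mu_{g^r}\geq-2Kr\int f^r\vf\,d\mu_{g^r}.
\]
Since $\Delta_{g^r}\vf\to\Delta\vf$ in $L^\infty$, we conclude that $\Delta(2\partial_ey-k(e,e))\geq0$. Now $\partial_ek$ is constant, so $\Delta\partial_ey=0$. By \eqref{LJ}, we have $-\Delta k(e,e)=2L(e,e)\,\delta_0(x^n)$. Thus $L(e,e)\geq0$.
\end{proof}

For example, suppose that a closed manifold is decomposed into finitely many compact pieces with corners. Suppose that it carries a continuous metric which is smooth with positive sectional curvature on each piece, and that $L\geq0$ on the faces. By Theorem \ref{monoglue}, this metric is a uniform limit of smooth metrics of positive sectional curvature.

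\begin{thebibliography}{99}
\bibitem{Ba} R. Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. 23 (2016).
\bibitem{BCW} R. Bamler, E. Cabezas-Rivas, B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).
\bibitem{BH} C. B\"ar, B. Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in scalar curvature, Vol. 2, World Scientific, 2023.
\bibitem{BG} P. Burkhardt-Guim, \emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow}, Geom. Funct. Anal. 29 (2019).
\bibitem{Ch} T.-K. A. Chow, \emph{Ricci flow on manifolds with boundary with arbitrary initial metric}, arXiv:2012.04430.
\bibitem{DL} R. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.
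\bibitem{EKOV} D. Er\"os, M. Kunzinger, A. Ohanyan, A. Vardabasso, \emph{Distributional sectional curvature bounds for Riemannian metrics of low regularity}, arXiv:2503.17337.
\bibitem{F} H. Frerichs, \emph{Boundary flexibility for curvature conditions}, arXiv:2609.14581.
\bibitem{GT} R. Geroch, J. Traschen, \emph{Strings and other distributional sources in general relativity}, Phys. Rev. D 36 (1987).
\bibitem{H} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).
\bibitem{JSZ} W. Jiang, W. Sheng, H. Zhang, \emph{Weak scalar curvature lower bounds along Ricci flow}, arXiv:2110.12157.
\bibitem{Ke} C. Ketterer, \emph{Glued spaces and lower Ricci curvature bounds}, arXiv:2308.06848.
\bibitem{Ko} N. Kosovski\u{\i}, \emph{Gluing of Riemannian manifolds of curvature $\geq\kappa$}, St. Petersburg Math. J. 14 (2003).
\bibitem{LLS} M.-C. Lee, F. Litzinger, M. Simon, \emph{Spaces with distributional scalar curvature bounded from below: Optimal regularity and positive mass}, arXiv:2606.23272.
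\bibitem{LS} F. Litzinger, M. Simon, \emph{Ricci-DeTurck flow of almost continuous $L^2$-metrics, and metrics with distributional scalar curvature bounded from below}, arXiv:2511.23234.
\bibitem{MR} A. Mondino, V. Ryborz, \emph{On the equivalence of distributional and synthetic Ricci curvature lower bounds}, J. Funct. Anal. (2025).
\bibitem{P} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in: Comparison geometry, MSRI Publ. 30, 1997.
\bibitem{RW} P. Reiser, D. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.
\bibitem{Ri} T. Richard, \emph{Lower bounds on Ricci flow invariant curvatures and geometric applications}, J. Reine Angew. Math. 703 (2015).
\bibitem{S1} A. Schlichting, \emph{Gluing Riemannian manifolds with curvature operators at least $\kappa$}, arXiv:1210.2957.
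\bibitem{S2} A. Schlichting, \emph{Smoothing singularities of Riemannian metrics while preserving lower curvature bounds}, Ph.D. thesis, Magdeburg, 2014.
\bibitem{Si} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002).
\bibitem{T} M. Taylor, \emph{Tools for PDE}, Amer. Math. Soc., 2000.
\bibitem{W} B. Wilking, \emph{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities}, J. Reine Angew. Math. 679 (2013).
\end{thebibliography}

\end{document}
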